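\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bind}{\overline{\operatorname{ind}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}

\title{An Exact Trace Formula for Equivariant Higher Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

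\begin{abstract}
We evaluate the integral behind J.~Lott's equivariant higher analytic torsion
for Killing fields of any size, for any test function, and on each non-zero
weight space separately. The result depends only on an equivariant Euler
characteristic with coefficients. Bunke's formula is a special case of its
Taylor expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$, and let $M$ be a
closed $G$-manifold of dimension $n\ge1$. For connected $G$ and oriented $M$,
Lott \cite{lott} introduced the equivariant higher analytic torsion of $M$, a
formal power series on $\mathfrak g$. Bunke \cite{bunke} expressed it, modulo
constants, through the equivariant Euler characteristic of $M$. We show that his
formula is the Taylor expansion of an exact identity between a spectral integral
and a sum over closed orbits. We also prove a corresponding identity on every
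non-zero weight space.

The group $G$ need not be connected, and $M$ need not be orientable. Its
orientation bundle is denoted by $o$. Let $F\to M$ be an equivariant flat complex
vector bundle with an invariant hermitean metric $h^F$ which is parallel along
the orbits. We do not assume that the momentum map of $F$ vanishes. We choose an
invariant Riemannian metric on $M$.

Fix $\gamma\in G$ and $X\in\mathfrak g$ with ${\rm Ad}(\gamma)X=X$. We also write
$X$ for the vector field of the flow $\phi_s=\exp(sX)$. Let $Z$ be its zero set,
and let $\Phi_s$ be the lift of $\phi_s$ to $F$ by parallel transport. On
$\Omega(M,F)$ consider, for $t>0$,
\[
Q_t:=\sqrt t\,d+\frac{i}{\sqrt t}\,\iota_X,\qquad
D_t(X):=i(Q_t^*-Q_t),\qquad \Lambda:=Q_t^2=i[d,\iota_X].
\]
The unitary operator $e^{is\Lambda}$ is the push-forward by $\Phi_s$. Let
$P_\lambda$ be the orthogonal projection onto $\ker(\Lambda-\lambda)$, and let
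$N$ be the degree operator. For an even Schwartz function
$f(x)=\int_\R\hat f(u)e^{iux}du$ and for $\lambda\in\R\setminus\{0\}$ we put
\begin{align*}
T_f(\gamma,X)&:=-\fp\int_0^\infty
 \Tr_s N\gamma\,\bigl(f(D_t(X))-f(D_t(0))\bigr)\,\frac{dt}{t},\\
T_{f,\lambda}(\gamma,X)&:=-\fp\int_0^\infty
 \Tr_s N\gamma P_\lambda\, f(D_t(X))\,\frac{dt}{t}.
\end{align*}
Here $\fp$ is the constant term in the expansion of $\int_\eta^\infty$ as
$\eta\to0$. It exists by Propositions \ref{large} and \ref{small}.

We next describe the topological side. By \cite{illman}, $M$ is a finite $G$-CW
complex. For a cell $E=O_E\times D^{d_E}$ with orbit $O_E$ let $F_E$ be the
restriction of $F$ to $O_E\times\{0\}$, and set
\[
\chi_G(M,F):=\sum_E(-1)^{d_E}[O_E,F_E].
\]
This lies in the free abelian group on the isomorphism classes of orbits with an
equivariant flat bundle. It is the image of the universal Euler characteristic of
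\cite{lueck}, Sec.~5. Hence it is a $G$-homotopy invariant and is additive under
gluing. By additivity it determines $\chi_A(M,F)$ for each closed subgroup $A$.

Let $A$ be the closed abelian subgroup generated by $\gamma$ and $\exp(\R X)$.
Call an $A$-orbit $O$ \emph{periodic} if $\dim O=1$ and $X\ne0$ on $O$. In this
case let $|O|$ be the sum of the minimal periods of its components. For
$\ell,\lambda\in\R\setminus\{0\}$ and any $x\in O$ put
\begin{align*}
\ind_\ell(O,F)&:=\begin{cases}
 \dfrac{|O|}{|\ell|}\,\tr(\gamma\Phi_\ell|F_x)&
   \text{if $\gamma\phi_\ell={\rm id}$ on $O$,}\\[2mm]
 0&\text{otherwise,}\end{cases}\\
m_\lambda(O,F)&:=\Tr\bigl(\gamma P_\lambda\,|\,L^2(O,F)\bigr).
\end{align*}
For all other orbits both numbers are zero. Let $I$ stand for $\ind_\ell$ or
$m_\lambda$. We extend $I$ linearly, write $I(M,F)$ for its value on
$\chi_A(M,F)$, and define
\begin{equation}\label{bar}
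\overline I(M,F):=\tfrac12\bigl(I(M,F)-(-1)^nI(M,F\otimes o)\bigr).
\end{equation}
If $n$ is odd and $M$ has an invariant orientation, then $\overline I=I$.
Our main results are the following two theorems.

\begin{theorem}\label{main1}
Assume that $h^F$ is parallel, or that all components of $M^\gamma$ have odd
dimension. Then for every $X$ and $f$ as above
\[
T_f(\gamma,X)=\sum_{\ell\neq0}\bind_\ell(M,F)
 \int_\R\hat f(u)\bigl(e^{-iu^2/\ell}-1\bigr)\,du .
\]
\end{theorem}

The sum runs over finitely many arithmetic progressions, and its terms are
$O(\ell^{-2})$.

\begin{theorem}\label{main2}
Assume that $h^F$ is parallel, or that all components of $M^\gamma\cap Z$ have
odd dimension. Then for every $X$, every $f$ and every $\lambda\ne0$
\[
T_{f,\lambda}(\gamma,X)=\overline m_\lambda(M,F)
 \int_0^\infty f\Bigl(\sqrt t\,\lambda-\frac1{\sqrt t}\Bigr)\frac{dt}{t}.
\]
\end{theorem}

The hypothesis of Theorem \ref{main2} is automatic if $X$ has no zeros. For
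$f(x)=e^{-x^2}$ the last integral is $2e^{2\lambda}K_0(2|\lambda|)$, where $K_0$
is the Bessel function. For $\gamma=1$ we have $2\overline m_\lambda\in\Z$. So
the torsion of a weight space is an integer multiple of
$e^{2\lambda}K_0(2|\lambda|)$, whatever the Riemannian metric.

We turn to the consequences for Lott's power series. For a formal variable $z$ put
$d_t=\sqrt t\,d-\frac{z}{4\sqrt t}\iota_X$ and
$\delta_t=\sqrt t\,d^*+\frac{z}{4\sqrt t}X^\flat\wedge$. With $\gamma$ inserted
and the constant term removed, the series is
\[
T(\gamma,zX)=-\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty
 \Tr_sN\gamma\bigl(e^{(\delta_t-d_t)^2}-e^{-t\Delta}\bigr)t^{s-1}dt ,
\]
where the parts $t\le1$ and $t\ge1$ are continued separately in $s$.

\begin{kor}\label{series}
Under the hypothesis of Theorem \ref{main1},
\begin{equation}\label{alg}
T(\gamma,zX)=\sum_{\ell\ne0}\bind_\ell(M,F)
 \Bigl(\bigl(1-z/\ell\bigr)^{-1/2}-1\Bigr).
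\end{equation}
Conversely, the series determines all $\bind_\ell(M,F)$. Its radius of
convergence is $\inf\{|\ell|:\bind_\ell(M,F)\neq0\}$.
\end{kor}

\begin{proof}
Take $f(x)=e^{-x^2}$ and $z=-4iy$ with $y\in\R$. Then
$(\delta_t-d_t)^2=-D_t(yX)^2$. By Lemma \ref{trace} and Proposition \ref{small}
we may differentiate $T_f(\gamma,yX)$ in $y$ under the integral. By Lemma
\ref{parity} the integrand has no $t^0$-term, so the two regularizations agree.
Thus $T(\gamma,zX)$ is the Taylor series of $T_f(\gamma,yX)$. Replacing $X$ by
$yX$ replaces $\ell$ by $\ell/y$, and
$\int\hat f(u)e^{-iyu^2/\ell}du=(1+4iy/\ell)^{-1/2}$. This gives (\ref{alg}).

The right-hand side of (\ref{alg}) is holomorphic on the union of the stated disc
and $\C\setminus\R$. Its product with $(1-z/\ell)^{1/2}$ tends to
$\bind_\ell(M,F)$ as $z\to\ell$ vertically. The other assertions follow.
\end{proof}

Let $G$ be connected with maximal torus $\mathbb T$, and let $\gamma=1$. A
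$\mathbb T$-cell $E$ with $\dim O_E=1$ is given by a character
$\exp\xi\mapsto e^{i\alpha_E(\xi)}$ whose kernel is the stabilizer. Let $U_E$ be
the holonomy of $F_E$ in the direction of increasing $\alpha_E$. Summing over
these cells, put
\[
\Theta(M,F):=\sum_E(-1)^{d_E}\sum_{k\ge1}\binom{2k}{k}
 \tr\bigl(\Li_{k+1}(U_E)+(-1)^k\Li_{k+1}(U_E^{-1})\bigr)
 \Bigl(\frac{\alpha_E}{8\pi}\Bigr)^k .
\]

\begin{kor}\label{poly}
If $h^F$ is parallel or $n$ is odd, then the restriction of Lott's series to the
Lie algebra of $\mathbb T$ is
$\frac12\bigl(\Theta(M,F)-(-1)^n\Theta(M,F\otimes o)\bigr)$.
\end{kor}

\begin{proof}
In each degree both sides are polynomials in $X$. So we may assume that
$A=\mathbb T$. The orbit $O_E$ has $\ind_\ell=\tr(U_E^r)/|r|$ at
$\ell=2\pi r/\alpha_E(X)$, $r\in\Z\setminus\{0\}$. Now expand (\ref{alg}).
\end{proof}

For trivial $F$ and oriented $M$ of odd dimension this is the theorem of
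\cite{bunke}. In even dimensions the symmetrization (\ref{bar}) cannot be
omitted. The rotation of $S^2$ has vanishing torsion, while
$\chi_{S^1}(S^2)=2[{\rm pt}]-[S^1]$ gives $\Theta(S^2,\C)\ne0$. Thus the formula
in the 1997 preprint of \cite{bunke}, which is stated in all dimensions, must be
read for odd $n$. On the other hand, even dimensions do contribute. The rotation
of $\R P^2$ with period $2\pi$ has non-zero torsion, and
$\overline m_\lambda(\R P^2,\C)=(-1)^\lambda/2$ for $\lambda\in\Z\setminus\{0\}$.

Let us compare with other work. Bunke's computation also covers coefficients in
Lott's setting; see the account in \cite{bunkesphere}, Sec.~1. In \cite{bunkecw}
he proved a cell formula for the classical equivariant torsion. Bismut and Goette
\cite{bg} constructed the infinitesimal torsion for $X$ near $0$ and compared it
with the classical torsion at $\gamma\exp X$. In view of these papers we claim no
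novelty for the power series when $M$ is oriented and odd-dimensional. To our
knowledge, the exact formula for arbitrary $X$ and $f$ and the formula on a single
weight space are new. The latter has no counterpart for power series, since $K_0$
is singular at $0$. The numbers $\ind_\ell$ play the role of the Fuller indices in
Fried's formulas \cite{fried}. Rumin and Seshadri \cite{rs} and Rumin
\cite{rumin} found trace formulas of a similar kind, with a topological and a
dynamical side, for the contact complex of a CR Seifert manifold.

Several ideas in the proof are borrowed. Doubling comes from \cite{lr}, and the
stretching argument from \cite{bunke}. The operator $d+\iota_X$ and its
localization at $Z$ are due to Witten \cite{witten}. Rescaling combined with
finite propagation speed is the method of \cite{bismutlebeau,dlm}. Surgery was
applied to torsion by Cheeger \cite{cheeger}, and invariant Morse functions are
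used in \cite{bg}.

Section \ref{estimates} contains the estimates for large and small $t$. In
Section \ref{metrics} we show that the torsions do not depend on the metrics, and
in Section \ref{additivity} that they are additive. In Section \ref{models} we
compute them for two kinds of model manifolds. Section \ref{handles} reduces the
theorems to these models.

\section{Trace estimates}\label{estimates}

The automorphisms $\Phi_s$ and $\exp(sX)$ of $F$ differ by $e^{s\mu}$, where the
momentum $\mu$ is a parallel skew-adjoint endomorphism commuting with $A$.
Therefore $\gamma$ and the $\Phi_s$ generate a dense subgroup of a compact abelian
Lie group of automorphisms of $(M,F,h^F)$. This group has the same orbits as $A$.
Our formulas involve only $\gamma$ and $\Phi_s$. So from now on we assume that
\[
G=A\qquad\text{and}\qquad \Phi_s=\exp(sX)\ \text{on }F .
\]
Let $A_X\subset A$ be the closure of $\exp(\R X)$. Either $P_\lambda=0$, or
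$P_\lambda=\int_{A_X}\overline{\nu(a)}\,a\,da$ for a character $\nu$ of $A_X$.

We treat both theorems at once. For an invariant endomorphism $B$ of
$\bigwedge T^*M\otimes F$ which preserves degrees, we use the following notation.
\[
\begin{array}{llll}
{\rm (I)}&\Pi=\gamma,&Y=M^\gamma,&
 \theta_B(t)=\Tr_sB\Pi\bigl(f(D_t(X))-f(D_t(0))\bigr),\\[1mm]
{\rm (II)}&\Pi=\gamma P_\lambda,&Y=M^\gamma\cap Z,&
 \theta_B(t)=\Tr_sB\Pi f(D_t(X)).
\end{array}
\]
In either case put $\tau(M,F):=-\fp\int_0^\infty\theta_N(t)\,dt/t$. We call
$(M,F)$ \emph{admissible} if $h^F$ is parallel or if all components of $Y$ have
odd dimension. The $A$-index of $D_t(X)$ is $\sum(-1)^pH^p(M,F)$, on which $A_X$
acts trivially. Hence $\theta_1=0$ by the McKean--Singer formula.

Put $\cD=i(d^*-d)$ and $\hat c(v)=v^\flat\wedge+\,\iota_v$, and write
$D_t=D_t(X)$. Commutators are graded. Since $Q_t^2=(Q_t^*)^2=\Lambda$, we have
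\begin{equation}\label{square}
\begin{gathered}
D_t=\sqrt t\,\cD+\frac{\hat c(X)}{\sqrt t},\qquad D_t^2=\Box_t-2\Lambda,\\
\Box_t:=[Q_t,Q_t^*]=t\Delta+\frac{|X|^2}{t}+B_0 .
\end{gathered}
\end{equation}
Here $B_0$ is the sum of $-i\,dX^\flat\wedge$ and its adjoint.

A family of metrics on $M$ and $F$ is called \emph{bounded} if it has uniformly
bounded geometry and each fundamental vector field has uniformly bounded length.
The constants in the next two statements are uniform in bounded families.

\begin{lem}\label{trace}
Let $\cD_u=\sqrt t\,\cD+u\,\hat c(X)$, $u\in\R$. For each $k\ge0$ there is a
continuous seminorm $C_k$ on the Schwartz space such that
\[
\|\partial_u^kf(\cD_u)\|_1\le C_k(f)\,\vol(M)
 \Bigl(\frac{1+u^2}{\min(1,t)}\Bigr)^n .
\]
\end{lem}

\begin{proof}
Bounded geometry gives $\Tr(1+\Delta)^{-n}\le C\vol(M)$. As quadratic forms,
\begin{equation}\label{form}
1+t\Delta\le C(1+u^2)(1+\cD_u^2).
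\end{equation}
By the min-max principle $\Tr(1+\cD_u^2)^{-n}$ satisfies the asserted bound. The
$u$-derivatives of $(1+\cD_u^2)^{-n}$ are sums of products of bounded operators
with at least $2n$ resolvents $(\cD_u\pm i)^{-1}$. By H\"older's inequality their
trace norms satisfy the same bound. Now write $f=(1+x^2)^{-n}f_1$. Duhamel's
formula gives
$\|\partial_u^kf_1(\cD_u)\|\le\|X\|_\infty^k\int|s^k\hat f_1(s)|\,ds$.
\end{proof}

\begin{prop}\label{large}
For $t\ge1$ we have $\theta_B(t)=O(t^{-1/2})$ and
$|\theta_N(t)|\le C\vol(M)/t$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{gap}
|\Lambda|\le C\Delta .
\end{equation}
For $\xi$ in the Lie algebra $\mathfrak a$ of $A$ let $L_\xi=[d,\iota_\xi]$. The
operators $iL_\xi$ are self-adjoint and commute with each other and with
$\Delta$. They differ from the generators of the $A$-action by commuting parallel
endomorphisms of $F$. So their joint eigenvalues $\omega\in\mathfrak a^*$ lie in a
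finite union of translates of the weight lattice, which does not depend on the
metrics. In particular $|\omega|\le C|\omega|^2$. A joint eigenform $\sigma$
satisfies
\[
|\omega(\xi)|\,\|\sigma\|^2=|\langle[d,\iota_\xi]\sigma,\sigma\rangle|
\le\|\xi\|_\infty\|\sigma\|\,(\|d\sigma\|+\|d^*\sigma\|).
\]
Hence $|\omega|^2\le C\Delta$ on the joint eigenspace, and (\ref{gap}) follows.

In case (II), (\ref{form}) and (\ref{gap}) give $1+D_t^2\ge ct$ on the range of
$P_\lambda$. Apply Lemma \ref{trace} to $(1+x^2)f$. We obtain
$\|P_\lambda f(D_t)\|_1\le C\vol(M)/t$, which proves both assertions.

In case (I) the first assertion follows from Lemma \ref{trace} with $k=1$. Write
$f(x)=\varphi(x^2)$ with a Schwartz function $\varphi$ on $\R$. Expand
$\Tr_sN\gamma f(\cD_u)$ at $u=0$, and put $u=t^{-1/2}$. Since $N\gamma$ commutes
with $\Delta$, Lemma \ref{trace} with $k=2$ gives
\[
\theta_N(t)=\Tr_sN\gamma\,\varphi'(t\Delta)(B_0-2\Lambda)+O(\vol(M)/t).
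\]
The term with $B_0$ vanishes because $B_0$ changes the degree by $\pm2$. By
(\ref{gap}) the term with $\Lambda$ is at most
$Ct^{-1}\|t\Delta\,\varphi'(t\Delta)\|_1\le C'\vol(M)/t$.
\end{proof}

Let $Y_j$ be the components of $Y$, and put $k_j=\dim Y_j$. Choose invariant
cut-off functions $\psi_j$ which equal $1$ near $Y_j$ and are supported in small
disjoint tubular neighbourhoods.

\begin{prop}\label{small}
As $t\to0$ we have $\Tr_s(1-\sum_j\psi_j)B\Pi f(D_t)=O(t^\infty)$ and
\[
\Tr_s\psi_jB\Pi f(D_t)\sim t^{-k_j/2}\sum_{r\ge0}c_{j,r}\,t^r .
\]
Replacing $F$ by $F\otimes o$ multiplies $c_{j,r}$ by $(-1)^{n-k_j}$. The
expansions are locally uniform in smooth families of metrics and of endomorphisms
$B$. In case (I) one may replace $X$ by $yX$, $y\in\R$, and differentiate them in
$y$.
\end{prop}

\begin{proof}
Put $\eps=\sqrt t$. In case (I) let $\cS=D_t$, $\rho=1$ and $a=\gamma$. In case
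(II) let
\[
\cS=e^{i\pi/4}Q_t+e^{-i\pi/4}Q_t^*,\qquad \rho=(1+|X|^2/t)^{1/2},\qquad
a\in\gamma A_X .
\]
Then $\cS^2=\Box_t$, and so
$P_\lambda f(D_t)=P_\lambda\varphi(\cS^2-2\lambda)$. In both cases it suffices to
prove the assertions with $af(\cS)$ in place of $\Pi f(D_t)$, uniformly in $a$,
for every even Schwartz function $f$.

Near a point $p$ use normal coordinates $x$ and half-densities. Trivialize the
bundle by radial parallel transport for an invariant unitary connection. In case
(I) also conjugate by $\exp(i\langle X(p),x\rangle/t)$. After the substitution
$x=\eps v$ we have
\begin{equation}\label{rescaled}
\cS=\sum_l\sigma_l(\eps v)\frac{\partial}{\partial v_l}
 +\eps\,b(\eps v)+\eps^{-1}w(\eps v).
\end{equation}
The matrices $\sigma_l,b,w$ are smooth and independent of $\eps$, and the
principal part is elliptic. In case (I) the conjugation gives $w(0)=0$. In case
(II) we have $|w(0)|=|X(p)|$.

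\medskip\noindent
\emph{Step 1: decay.} We claim that the kernel $k$ of $f(\cS)$ satisfies
\begin{equation}\label{decay}
|k(p,p')|\le C_m(f)\,\eps^{-n}\bigl(\rho(p)+\dist(p,p')/\eps\bigr)^{-m}
\end{equation}
for every $m$, with continuous seminorms $C_m$. On $|v|\le1$ the term of order
zero in (\ref{rescaled}) is $O(\rho(p))$ with all derivatives, and $\rho$ varies
by a bounded factor. Elliptic estimates and the Sobolev inequality give
\[
\rho(p)^m|\sigma(p)|\le C\eps^{-n/2}\sum_{l\le n}\|\rho^{m+n}\cS^l\sigma\|
\]
for smooth forms $\sigma$. By (\ref{square}) we have
$\|\rho\sigma\|\le\|\cS\sigma\|+C\|\sigma\|$. Moreover
$[\cS,\rho^m]=O(\rho^{m-1})$. Induction gives
$\|\rho^m\sigma\|\le C\sum_{l\le m}\|\cS^l\sigma\|$. Therefore
\[
\rho(p)^m|\sigma(p)|\le C\eps^{-n/2}\|(1+\cS^2)^{m+n}\sigma\| .
\]
Applying this in both variables of $k$ gives (\ref{decay}) without the distance
term. The group $e^{iu\cS}$ propagates with speed $\eps$ \cite{chernoff}. If
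$\dist(p,p')=r\eps$ with $r\ge1$, we may therefore cut off $\hat f$ to
$|u|\ge r/2$ without changing $k(p,p')$. This makes all seminorms
$O(r^{-\infty})$ and proves (\ref{decay}).

The trace of $Baf(\cS)$ involves only $k(a^{-1}p,p)$. Linearization along $Y$ and
compactness show that
\begin{equation}\label{transverse}
\rho(p)+\dist(a^{-1}p,p)/\eps\ge c\,(1+\dist(p,Y)/\eps).
\end{equation}
If $Y$ is empty, read $\dist(p,Y)=1$. This proves the first assertion.

\medskip\noindent
\emph{Step 2: smoothness in $\eps$.} Let $p\in Y$, so that $w(0)=0$. Modify
$\sigma_l,b,w$ outside a small ball so that they are constant near infinity and
(\ref{rescaled}) remains symmetric and uniformly elliptic. This can be done
smoothly in $p$. We obtain self-adjoint operators $\cS_\eps$ on $T_pM$ with
bounded propagation speed \cite{chernoff}. Their coefficients are smooth in
$\eps\in[-1,1]$, including $\eps=0$, and all their derivatives grow at most
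polynomially in $v$. Let $\kappa_p(\eps,v,v')$ be the kernel of $f(\cS_\eps)$. We
claim that it is smooth in all variables and parameters, and that each derivative
is polynomially bounded in $(v,v')$.

Let $H^m_r$ denote the Sobolev sections supported in the ball of radius $r\ge1$.
For $m\ge0$ the Sobolev norm on $H^m_r$ is equivalent to the graph norm of
$\cS_\eps^m$, with constants polynomial in $r$. Hence the norm of
$e^{iu\cS_\eps}:H^m_r\to H^m$ is polynomially bounded in $r+|u|$. By duality this
also holds for $m<0$. Duhamel's formula gives the same bound for the $q$-th
derivatives in the parameters, as maps $H^m_r\to H^{m-q}$. Integration in $u$
gives polynomial bounds in $r$ for the derivatives of $h(\cS_\eps)$, for every
Schwartz function $h$. Now differentiate the identity
$\cS_\eps h(\cS_\eps)=(xh)(\cS_\eps)$ and apply local elliptic estimates. By
induction on $q$ and on $m'$, the target may be replaced by $H^{m'}$ of the ball
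of radius $r$, for any $m'$. The claim follows from the Sobolev inequality.

The reflection $v\mapsto-v$ conjugates $\cS_\eps$ to $-\cS_{-\eps}$. As $f$ is
even,
\begin{equation}\label{even}
\kappa_p(-\eps,-v,-v')=\kappa_p(\eps,v,v').
\end{equation}

\medskip\noindent
\emph{Step 3: integration.} Suppose that $\eps v$ and $\eps v'$ lie in a smaller
ball. In our trivialization, $\eps^nk(\eps v,\eps v')$ and $\kappa_p(\eps,v,v')$
coincide if $\hat f$ is supported in $|u|\le c/\eps$. By Steps 1 and 2 they differ
by $O(\eps^\infty)$ for general $f$. At $(a^{-1}v,v)$ the two factors from the
conjugation in case (I) cancel, since $a$ fixes $X(p)$. Let $\nu_j$ be the normal
bundle of $Y_j$. We obtain
\begin{align*}
\Tr_s\psi_jBaf(\cS)&=\eps^{-k_j}\int_{Y_j}\int_{\nu_{j,p}}
 \Psi(\eps,p,v)\,dv\,dp+O(\eps^\infty),\\
\Psi(\eps,p,v)&=\tr_s\bigl(\beta(p,\eps v)\,a_p\,
 \kappa_p(\eps,a^{-1}v,v)\bigr).
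\end{align*}
Here $a_p$ is the action of $a$ on the fibre at $p$. The smooth compactly
supported factor $\beta$ collects $\psi_j$, $B$ and the Jacobians.

By (\ref{decay}) and (\ref{transverse}), $\Psi$ decreases rapidly in $v$,
uniformly in $\eps$. The error $O(\eps^\infty)$ does no harm here, because
$|\eps v|$ is bounded on the support of $\Psi$. The derivatives of $\Psi$ are
polynomially bounded by Step 2. For fixed $v$ apply the interpolation inequality
$\|h\|_{C^q}^2\le C\|h\|_{C^0}\|h\|_{C^{2q}}$ in $\eps$ and the parameters. It
shows that these derivatives of $\Psi$ also decrease rapidly. So the double
integral is smooth in $\eps$ and the parameters. It is even in $\eps$ by
(\ref{even}). This gives the expansion and its uniformity.

By Lemma \ref{trace} the $y$-derivatives of the errors $O(\eps^\infty)$ are
bounded by powers of $1/\eps$. By interpolation they are again $O(\eps^\infty)$.
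Finally, passing to $F\otimes o$ only multiplies $a_p$ by $\det(a|T_pM)$. This
equals $(-1)^{n-k_j}$, since $Y$ has even codimension in $M^\gamma$.
\end{proof}

\section{Independence of the metrics}\label{metrics}

From now on $(M,F)$ is admissible. If all components of $Y$ have odd dimension,
we allow $h^F$ to vary among the invariant metrics which are parallel along the
orbits. Otherwise we keep the parallel metric $h^F$ fixed. The invariant
Riemannian metric is always arbitrary. The allowed pairs of metrics form a convex
set. Along a path of such pairs, with parameter $u$, define $B$ by
$\partial_u\langle\cdot,\cdot\rangle_{L^2}=\langle B\,\cdot,\cdot\rangle_{L^2}$.

\begin{lem}\label{parity}
The expansions of $\theta_N$ and $\theta_B$ at $t=0$ contain only odd powers of
$\sqrt t$.
\end{lem}

\begin{proof}
Since $\theta_1=0$, we may replace $N$ by $N-n/2$. By Proposition \ref{small} it
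suffices to show that $c_{j,r}=0$ if $k_j$ is even. In that case $h^F$ is
parallel. In a local orthonormal frame $(e_l)$ we then have
\[
D_t=\sum_l\hat c(e_l)
 \Bigl(-i\sqrt t\,\nabla_{e_l}+\frac{\langle X,e_l\rangle}{\sqrt t}\Bigr).
\]
Put $c(v)=v^\flat\wedge-\,\iota_v$. The $c(v)$ anticommute with the $\hat c(v')$.
Hence the parallel equivariant isomorphism
\begin{equation}\label{star}
\star:=c(e_1)\cdots c(e_n):\Omega(M,F)\to\Omega(M,F\otimes o)
\end{equation}
intertwines the operators $D_t^2$. In each degree it is the Hodge operator $*$ up
to sign. So it anticommutes with $N-n/2$. It also anticommutes with
$B=*^{-1}\partial_u*$, as one sees by differentiating $**=\pm1$. It changes the
parity by $n$. Thus $c_{j,r}(F)=(-1)^{n+1}c_{j,r}(F\otimes o)$. By Proposition
\ref{small} this equals $(-1)^{k_j+1}c_{j,r}(F)$.
\end{proof}

\begin{prop}\label{indep}
$\tau(M,F)$ has the same value for all allowed metrics.
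\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{closed}
\partial_u\Tr_sN\Pi f(D_t)=t\partial_t\Tr_sB\Pi f(D_t).
\end{equation}
This is the usual variation formula, but $Q_t^2\ne0$, so we give the proof. We
need it only after integration over compact intervals in $u$ and $t$. In that form
it is continuous in $f$. The functions $e^{-cx^2}$, $c>0$, span a dense subspace
of the even Schwartz functions. So let $f(x)=e^{-cx^2}$.

Put $Q=Q_1$. Then $Q_t=t^{N/2}Qt^{-N/2}$. After conjugation by $t^{N/2}$ we may
replace $Q_t$ by $Q$, and $Q_t^*$ by the adjoint $Q^*$ of $Q$ for the inner
product $\langle t^N\cdot,\cdot\rangle$. Then $Q$, $\Lambda$ and $\Pi$ are
constant, and
\[
\partial_uQ^*=[Q^*,B],\qquad t\partial_tQ^*=[Q^*,N],\qquad
D^2=[Q,Q^*]-2\Lambda .
\]
For invariant differential operators $B_1,B_2$ set
\[
(B_1,B_2):=-\int_0^c\Tr_s\Pi B_1e^{-sD^2}B_2e^{-(c-s)D^2}ds .
\]
This form is symmetric on even operators. The operators $Q$ and $Q^*$ commute with
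$D^2$ and $\Pi$. So the form is invariant under graded commutators with them. By
Duhamel's formula the left-hand side of (\ref{closed}) is
\begin{align*}
(N,[Q,[Q^*,B]])&=-([Q,N],[Q^*,B])=-([Q^*,[Q,N]],B)\\
&=(B,[Q,[Q^*,N]])-(B,[D^2,N]).
\end{align*}
The first term in the last line is the right-hand side of (\ref{closed}). In the
second, $(B,[D^2,N])=\Tr_s\Pi B[e^{-cD^2},N]$. This is zero because $N$ commutes
with $\Pi B$. The claim follows.

By (\ref{closed}) and Proposition \ref{large}, the change of
$\int_\eta^\infty\theta_N\,dt/t$ along the path is $-\int\theta_B(\eta)\,du$. By
Lemma \ref{parity} this has no constant term as $\eta\to0$.
\end{proof}

\section{Additivity}\label{additivity}

Let $M=M_1\cup_{M_0}M_2$, where $M_1,M_2$ are invariant compact submanifolds with
common boundary $M_0$, possibly empty. Their doubles $\tilde M_1,\tilde M_2$ carry
the doubled flat bundles, which we omit from the notation. The doubles are again
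admissible, since $Y$ meets $M_0$ transversally.

\begin{theorem}\label{add}
$2\tau(M)=\tau(\tilde M_1)+\tau(\tilde M_2)$.
\end{theorem}

\begin{proof}
Choose an invariant collar of $M_0$ and identify the fibres of $F$ across it by
parallel transport. By Proposition \ref{indep} we may take both metrics to be
products on the collar. We may also stretch the collar to $(-R,R)\times M_0$,
$R\ge1$. This gives bounded families of metrics on $M$, $\tilde M_1$ and
$\tilde M_2$, with volumes $O(R)$. Put
\[
\delta(t,R):=2\theta_N^M(t)-\theta_N^{\tilde M_1}(t)-\theta_N^{\tilde M_2}(t).
\]
The number $\fp\int_0^\infty\delta(t,R)\,dt/t$ is independent of $R$. We show that
it tends to zero as $R\to\infty$.

By Proposition \ref{large} the range $t\ge R^{3/2}$ contributes $O(R^{-1/2})$.

Let $t\le R^{3/2}$. Fix an even function $\psi\in C_c^\infty(-1,1)$ which equals
$1$ near $0$. Write $f=f_1+f_2$ with $\hat f_1(u)=\psi(u\sqrt t/R)\hat f(u)$. By
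finite propagation speed, the kernel of $f_1(D_t)$ on $M_i\times M_i$ is the same
for $M$ and for $\tilde M_i$. The same holds for $D_t(0)$. As $A$ preserves $M_i$,
the function $f_1$ does not contribute to $\delta(t,R)$. Each seminorm of $f_2$ is
$O((\sqrt t/R)^m)$ for every $m$. Lemma \ref{trace} gives
\[
|\delta(t,R)|\le C_mR\,(1+1/t)^{2n}(\sqrt t/R)^m .
\]
For large $m$ the integral over $(0,R^{3/2}]$ therefore converges and is
$O(R^{1-m/4})$.
\end{proof}

\section{Bundles over orbits and products}\label{models}

Let $\cE(M,F)$ be the left-hand side minus the right-hand side of Theorem
\ref{main1} in case (I), and of Theorem \ref{main2} in case (II). As before, $I$
stands for $\ind_\ell$ or $m_\lambda$.

\begin{lem}\label{bundle}
Let $H\ne A$ be a closed subgroup, $S$ a closed $H$-manifold, and
$M=A\times_HS$. If $F$ and $h^F$ are pulled back from $O=A/H$, then $\cE(M,F)=0$.
\end{lem}

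\begin{proof}
If $O$ is finite, then $A_X\subset H$ and $\gamma\notin H$. So $\gamma$ moves
every fibre of $M\to O$, while the flow preserves the fibres. Both sides of the
formulas vanish. Assume now that $\dim O\ge1$.

Let $L(S):=\sum(-1)^pH^p(S,\C)$, a virtual representation of $H$. The identity
component of $H$ acts trivially on it. So it defines a virtual flat bundle $\cL$
on $O$. We first show that
\begin{equation}\label{topmodel}
\overline I(M,F)=I(O,F\otimes\cL).
\end{equation}
An $H$-cell $H/K\times D^d$ of $S$ gives an $A$-cell $A/K\times D^d$ of $M$. The
orbit $A/K$ is periodic if and only if $O$ is periodic and $H/K$ is finite. So we
may assume that $O$ is periodic. For finite $H/K$ the definitions give
$I(A/K,F)=I(O,F\otimes\C[H/K])$. On an orbit $H/K$ of positive dimension all
Lefschetz numbers of $H$ vanish, since $H$ is abelian. Hence the alternating sum
of the finite-dimensional $\C[H/K]$ is $L(S)$, and
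$I(M,F)=I(O,F\otimes\cL)$. The same argument applies to $F\otimes o$, with
$H^*(S,o)$ in place of $H^*(S,\C)$. Real representations are self-dual, so
Poincar\'e duality gives $\sum(-1)^pH^p(S,o)=(-1)^{n-1}L(S)$. This proves
(\ref{topmodel}).

We now compute $\theta_N$. Choose a complement $\mathfrak m$ of the Lie algebra
$\mathfrak h$ of $H$ in $\mathfrak a$. Declare a basis $(\xi_l)$ of $\mathfrak m$
to be orthonormal. If $X\notin\mathfrak h$, take $\xi_1=X$. Together with an
invariant metric on $S$ this makes $M$ locally a Riemannian product of
$\mathfrak m$ and $S$. Let $\Omega_v$ be the space of vertical forms with values
in $F$. Then $\Omega(M,F)=\bigwedge\mathfrak m^*\otimes\Omega_v$, and
\[
D_t^2=1\otimes(D_h^2+D_v^2),\qquad
D_h^2=\sum_l\Bigl(i\sqrt t\,L_{\xi_l}-\frac{x_l}{\sqrt t}\Bigr)^2 .
\]
Here $\sum x_l\xi_l$ is the $\mathfrak m$-component of $X$, and $D_v$ is the
operator $D_t$ of the fibre $S$ for the $\mathfrak h$-component of $X$.

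On $\bigwedge\mathfrak m^*$ the supertrace of $1$ is zero. The supertrace of the
degree operator is $-1$ if $\dim O=1$, and zero if $\dim O\ge2$. In the latter
case $\theta_N=0$, which agrees with (\ref{topmodel}).

Let $\dim O=1$. The odd operator $D_v$ commutes with $D_h^2$ and $\Pi$, and its
$H$-index on $S$ is $L(S)$. The McKean--Singer argument gives
\begin{equation}\label{reduce}
\Tr_sN\Pi f(D_t)=-\Tr\bigl(\Pi\,\varphi(D_h^2)\,\big|\,L^2(O,F\otimes\cL)\bigr),
\end{equation}
where $f(x)=\varphi(x^2)$. If $X\in\mathfrak h$, then $D_h^2$ is the same for $X$
and for $0$, and $A_X$ acts trivially on $L^2(O,F\otimes\cL)$. So again
$\theta_N=0$, in agreement with (\ref{topmodel}).

It remains to consider periodic $O$. Then $D_h^2=(\sqrt t\,\Lambda-x_1/\sqrt t)^2$,
with $x_1=1$ for $D_t(X)$ and $x_1=0$ for $D_t(0)$. In case (II), (\ref{reduce})
reads
\[
\theta_N(t)=-m_\lambda(O,F\otimes\cL)\,f(\sqrt t\,\lambda-1/\sqrt t),
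\]
as required. In case (I) we use the Poisson formula on $O$,
\[
\Tr\gamma e^{is\Lambda}=|O|\sum_{\gamma\phi_\ell={\rm id}}
 \tr(\gamma\Phi_\ell)\,\delta(s-\ell).
\]
A term with $\ell=0$ is the same for $x_1=0$ and $x_1=1$. Hence
\[
\theta_N(t)=-\sum_{\ell\ne0}\ind_\ell(O,F\otimes\cL)\,
 \frac{|\ell|}{\sqrt t}\,\hat f\Bigl(\frac{\ell}{\sqrt t}\Bigr)
 \bigl(e^{-i\ell/t}-1\bigr).
\]
Integrate against $-dt/t$ and substitute $u=|\ell|/\sqrt t$. The sum and the
integral converge absolutely, since $|e^{-iu^2/\ell}-1|\le u^2/|\ell|$. By
(\ref{topmodel}) the result is the right-hand side of Theorem \ref{main1}.
\end{proof}

\begin{lem}\label{product}
Let $Z_0$ be a closed $A$-manifold on which $X$ vanishes. Let $W\ne0$ be an
orthogonal representation of $A$ on which $X$ is invertible, and let
$\Sigma=S(W\oplus\R)$ be the unit sphere. If $F$ and a parallel metric $h^F$ are
pulled back from $Z_0$, then $\cE(Z_0\times\Sigma,F)=0$.
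\end{lem}

\begin{proof}
We show that both sides of the formulas vanish. The polar decomposition of $X$
gives an invariant complex structure on $W$. So $\Sigma$ has even dimension $2q$
and an invariant orientation. We have
\[
D_t^2=t\Delta_{Z_0}+D_{t,\Sigma}^2,\qquad N=(N_\Sigma-q)+(N_{Z_0}+q).
\]
The operator (\ref{star}) of $\Sigma$ is even, commutes with $A$ and $D_t^2$, and
anticommutes with $N_\Sigma-q$. So the first summand of $N$ contributes nothing.
By the McKean--Singer argument on $\Sigma$ the second contributes
\[
2\Tr_s\bigl((N_{Z_0}+q)\,\Pi\,\varphi(t\Delta_{Z_0})\,\big|\,\Omega(Z_0,F)\bigr).
\]
This is the same for $X$ and for $0$, and it vanishes in case (II). Thus
$\theta_N=0$.

Consider a cell $A/K\times D^d$ of $Z_0$. We have $A_X\subset K$. If $K\ne A$,
then $\gamma\notin K$. In this case $\gamma$ preserves no component of a periodic
orbit above the cell, and the cell does not contribute to $I$. Therefore, for
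every $F'$ pulled back from $Z_0$,
\[
I(Z_0\times\Sigma,F')=I(\Sigma,\C)\sum_C\chi(C)\tr(\gamma|F'_C),
\]
where $C$ runs over the components of $Z_0^\gamma$. Only even-dimensional $C$
contribute. On these, $\gamma$ acts on $o$ by $(-1)^{\dim Z_0}=(-1)^n$. Taking
$F'=F$ and $F'=F\otimes o$, we obtain $\overline I(Z_0\times\Sigma,F)=0$.
\end{proof}

\section{Handles and the proof of the theorems}\label{handles}

By Theorem \ref{add} and the additivity of $\chi_A$,
\begin{equation}\label{erradd}
2\cE(M)=\cE(\tilde M_1)+\cE(\tilde M_2).
\end{equation}
We write $D(V)$ and $S(V)$ for the unit disc and the unit sphere of an orthogonal
representation $V$.

\begin{lem}\label{surgery}
$\cE(M,F)$ is a linear combination of numbers
\[
\cE\bigl(A\times_H(S(V)\times S(V')),F'\bigr).
\]
Here $A/H$ is an orbit in $M$, $V$ and $V'$ are orthogonal representations of
$H$, and $F'$ and its metric are pulled back from $A/H$.
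\end{lem}

\begin{proof}
By equivariant Morse theory \cite{wasserman}, $M$ is obtained from the empty set
in finitely many steps $M'\subset M''$. In each step a handle
$A\times_H(D(V)\times D(V'))$ is attached along $A\times_H(S(V)\times D(V'))$. By
radial parallel transport, $F$ is pulled back from $A/H$ on the handle.

The double $\tilde M'$ is the boundary of $M'\times[0,1]$ with corners rounded.
The manifold $M''\times[0,1]$ arises from $M'\times[0,1]$ by attaching
$A\times_H(D(V)\times D(V'\oplus\R))$. So $\tilde M''$ arises from $\tilde M'$
by replacing
\[
J=A\times_H(S(V)\times D(V'\oplus\R))\quad\text{with}\quad
J'=A\times_H(D(V)\times S(V'\oplus\R)).
\]
Apply (\ref{erradd}) to $\tilde M'$ and to $\tilde M''$. The doubles of the common
part cancel, and
\[
2\cE(\tilde M'')-2\cE(\tilde M')=\cE(\tilde J')-\cE(\tilde J).
\]
All these manifolds are admissible, since they arise from $M$ by repeated cutting
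and doubling. The doubles $\tilde J$ and $\tilde J'$ have the required form. If
$h^F$ is parallel, it is pulled back from $A/H$ on them. Otherwise we can arrange
this by Proposition \ref{indep}. Summing over the steps gives the assertion,
because the last double is $M\sqcup M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We must show that $\cE(M,F)=0$. If $X$ has no zeros, then no orbit in $M$ is a
point. In this case the assertion follows from Lemmas \ref{surgery} and
\ref{bundle}.

In general the same two lemmas reduce us to $M=S(V)\times S(V')$, where $V$ and
$V'$ are representations of $A$ and $F$ is pulled back from a point. Split
$V=V_0\oplus V_1$ and $V'=V_0'\oplus V_1'$ orthogonally, where $V_0$ and $V_0'$
are the kernels of $X$. Put $W=V_1\oplus V_1'$. If $W=0$, then $X$ vanishes on
$M$, and both sides of the formulas are zero. Otherwise
$Z=S(V_0)\times S(V_0')$ has the invariant tubular neighbourhood
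$M_1=Z\times D(W)$. Let $M_2$ be the closure of its complement. Then
$\tilde M_1=Z\times S(W\oplus\R)$, so $\cE(\tilde M_1)=0$ by Lemma \ref{product}.
The field $X$ has no zeros on $\tilde M_2$, so $\cE(\tilde M_2)=0$ by the first
part of the proof. Now (\ref{erradd}) gives $\cE(M,F)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} J.-M. Bismut and S. Goette.
Equivariant de Rham torsions. {\em Ann. of Math.} 159 (2004), 53--216.

\bibitem{bismutlebeau} J.-M. Bismut and G. Lebeau.
Complex immersions and Quillen metrics. {\em Publ. Math. IHES} 74 (1991).

\bibitem{bunke} U. Bunke.
Equivariant higher analytic torsion and equivariant Euler characteristic.
{\em Amer. J. Math.} 122 (2000), 377--401. Preprint arXiv:dg-ga/9707005.

\bibitem{bunkecw} U. Bunke.
Equivariant torsion and $G$-CW-complexes. arXiv:dg-ga/9711011.

\bibitem{bunkesphere} U. Bunke.
Higher analytic torsion of sphere bundles and continuous cohomology of
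${\rm Diff}(S^{2n-1})$. arXiv:math/9802100.

\bibitem{cheeger} J. Cheeger.
Analytic torsion and the heat equation. {\em Ann. of Math.} 109 (1979), 259--322.

\bibitem{chernoff} P. Chernoff.
Essential self-adjointness of powers of generators of hyperbolic equations.
{\em J. Funct. Anal.} 12 (1973), 401--414.

\bibitem{dlm} X. Dai, K. Liu and X. Ma.
On the asymptotic expansion of Bergman kernel.
{\em J. Differential Geom.} 72 (2006), 1--41.

\bibitem{fried} D. Fried.
Lefschetz formulas for flows. {\em Contemp. Math.} 58, Part III (1987), 19--69.

\bibitem{illman} S. Illman.
The equivariant triangulation theorem for actions of compact Lie groups.
{\em Math. Ann.} 262 (1983), 487--501.

\bibitem{lott} J. Lott.
Equivariant analytic torsion for compact Lie group actions.
{\em J. Funct. Anal.} 125 (1994), 438--451.

\bibitem{lr} J. Lott and M. Rothenberg.
Analytic torsion for group actions.
{\em J. Differential Geom.} 34 (1991), 431--481.

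\bibitem{lueck} W. L\"uck.
{\em Transformation Groups and Algebraic K-Theory}.
Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{rumin} M. Rumin.
Topological and dynamical aspects of some spectral invariants of contact
manifolds with circle action. arXiv:2409.11787.

\bibitem{rs} M. Rumin and N. Seshadri.
Analytic torsions on contact manifolds. arXiv:0802.0123.

\bibitem{wasserman} A. Wasserman.
Equivariant differential topology. {\em Topology} 8 (1969), 127--150.

\bibitem{witten} E. Witten.
Supersymmetry and Morse theory. {\em J. Differential Geom.} 17 (1982), 661--692.

\end{thebibliography}

\end{document}
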